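\documentclass[aps,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\begin{document}

\title{Three theorems on the stability of the dynamic cavity method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stability of Belief Propagation (BP) fixed points under the dynamic cavity equations, for Ising models with symmetric couplings on any finite graph. For the exact equations, which keep whole spin histories, we prove an index theorem for parallel and for random sequential updates. The growing modes of the linear response are real, and their number is at most the number of negative eigenvalues of the Bethe Hessian. The two numbers are equal if point-to-set correlations decay faster than the inverse distance. The response then decays exactly when the (non-degenerate) fixed point is a local minimum of the Bethe free energy. The time-factorized equations are shown to be a damped form of BP, with no other fixed points. These results answer a question of Aurell and Mahmoudi. For ferromagnets the three schemes have the same stability threshold. For the $\pm J$ spin glass on a random regular graph, BP and the time-factorized iteration become unstable at the spin glass temperature, while the exact equations are stable on both sides of it.
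\end{abstract}

\maketitle

\section{Introduction}

Belief Propagation (BP), or the cavity method, is a standard way to estimate marginals of equilibrium measures on sparse graphs~\cite{MM}. Its fixed points are the critical points of the Bethe free energy~\cite{YFW}. Its stable fixed points are local minima, but a local minimum need not be stable~\cite{Heskes,WF}. The iteration index of BP is not a physical time, so an instability of BP need not mean anything for the spin dynamics.

The dynamic cavity method of Kanoria and Montanari~\cite{KM} and Neri and Boll\'e~\cite{NB} does run in physical time. Its messages are distributions of spin histories, and their size grows exponentially with time. In practice they are truncated, by time factorization~\cite{NB,AM} or by matrix products~\cite{BDF,CBB}. Aurell and Mahmoudi proved in Lemma~3 of~\cite{AM} that, for symmetric couplings, every BP fixed point solves the time-factorized equations. They left open whether there are other solutions, and asked whether the dynamic cavity equations stop converging at the temperature where BP fails. They later mapped the convergence region numerically~\cite{AM2}.

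The closest rigorous results that we know are the following. Hu and Ramanan~\cite{HR} proved an H-theorem for a Markovian version of the equations, for diffusions on regular trees, and identified its stationary states with cavity fixed points. For the equations with full memory they treated the Gaussian chain~\cite{HR2}. Shriver~\cite{Shriver} proved that a free energy density does not increase under Glauber dynamics on trees. Spatial mixing is known to give a spectral gap for Glauber dynamics on trees~\cite{BKMP,MSW}. That gap concerns local perturbations. A perturbation of the messages on a graph with loops is repeated infinitely often on the computation tree, and the gap does not control it. None of these works determines which BP fixed points are stable under the equations with full memory.

We consider three questions:
\textit{(i)} which BP fixed points are stable under the exact dynamic cavity equations, and how many unstable modes do the others have?
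\textit{(ii)} do the time-factorized equations have fixed points other than those of BP?
\textit{(iii)} do BP and the two dynamic schemes lose stability together?

Theorem~1, our main result, answers the first question. It reduces a problem with unbounded memory to the signature of one explicit $N\times N$ matrix, the Bethe Hessian. The graph, the fields and the signs of the couplings are arbitrary. Theorem~2 answers the second question in the negative, which is the converse of Lemma~3 of~\cite{AM}. Theorem~3 shows that the answer to the third is yes for ferromagnets and no in general. For the spin glass on a random regular graph it is yes for the time-factorized equations and no for the exact ones.

Section~\ref{sec:model} sets up the equations. Section~\ref{sec:exact} treats the exact equations and section~\ref{sec:tf} the time-factorized ones. Section~\ref{sec:compare} compares both with BP, and section~\ref{sec:concl} concludes.

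\section{Microscopic dynamics for symmetric dilute Ising models}
\label{sec:model}

Let $G=(V,E)$ be a finite connected simple graph with $N\ge2$ vertices, degrees $d_i$, couplings $J_{ij}=J_{ji}$ and fields $\theta_i$. When spin $i$ is updated it takes the value $\sigma=\pm1$ with probability
\begin{equation}
w(\sigma|h_i)=\frac{e^{\beta\sigma h_i}}{2\cosh\beta h_i},\qquad h_i=\theta_i+\sum_{j\in\partial i}J_{ij}\sigma_j .
\end{equation}
We write both update rules so that step $s$ updates an independent set $A_s$.

For the \textit{sequential rule}, $A_s$ is one uniformly random vertex. We write the cavity equations for a given sequence of vertices and average their output over the sequence. This is exact on a tree.

For the \textit{parallel rule}, two consecutive configurations form one configuration on the double cover $\tilde G$. This graph has vertices $(i,0),(i,1)$, and $(i,0)$ is joined to $(j,1)$ when $ij\in E$. Parallel steps update its two sides $V_0,V_1$ alternately. In statements about the exact equations for this rule, $G$ is to be replaced by $\tilde G$, or by each of its two components if $G$ is bipartite. A BP fixed point is copied to both sides.

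By \textit{beliefs} $b=(b_i,b_{ij})$ we mean strictly positive, consistent one-spin and two-spin distributions. We write $b_i\propto e^{a_i\sigma_i}$ and $b_{ij}\propto e^{K_{ij}\sigma_i\sigma_j+a_{ij}\sigma_i+a_{ji}\sigma_j}$. The Bethe free energy, multiplied by $\beta$, is
\begin{equation}
F(b)=\sum_{ij\in E}\sum_{\sigma_i,\sigma_j}b_{ij}\,(\log b_{ij}-\beta J_{ij}\sigma_i\sigma_j)-\sum_i\sum_{\sigma_i}b_i\,\big((d_i-1)\log b_i+\beta\theta_i\sigma_i\big).
\end{equation}
Differentiating in the means of $\sigma_i\sigma_j$ and in the magnetizations $m_i$ gives the BP fixed point equations
\begin{equation}
K_{ij}=\beta J_{ij},\qquad \sum_{j\in\partial i}a_{ij}-(d_i-1)a_i=\beta\theta_i .
\label{eq:bp}
\end{equation}
Fix a solution $b^*$. Let $v_i=1-m_i^2$, and let $c_{ij}$ be the correlation coefficient of $b^*_{ij}$. The \textit{Bethe Hessian} is $H_{ij}=\hat H_{ij}/\sqrt{v_iv_j}$, where
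\begin{equation}
\hat H_{ii}=1+\sum_{k\in\partial i}\frac{c_{ik}^2}{1-c_{ik}^2},\qquad
\hat H_{ij}=-\frac{c_{ij}}{1-c_{ij}^2}\quad(ij\in E),
\label{eq:H}
\end{equation}
and the other entries vanish. It is the Jacobian in $m$ of the left side of the second equation in (\ref{eq:bp}), at fixed $K$. Equivalently, it is the Hessian of $F$ after minimizing over the pair correlations, in which $F$ is strictly convex. We assume $\det H\ne0$ and let $\kappa$ be the number of negative eigenvalues of $H$. Thus $b^*$ is a local minimum exactly when $\kappa=0$. On $\tilde G$ the Hessian is the direct sum of $H$ and of $H$ with all $c_{ij}$ reversed in sign.

The \textit{exact dynamic cavity equations} with initial beliefs $b$ are
\begin{equation}
\mu_{i\to j}(\sigma_i^{0:t}|\sigma_j^{0:t})=\frac{b_{ij}(\sigma_i(0),\sigma_j(0))}{b_j(\sigma_j(0))}
\sum_{\sigma^{0:t-1}_{\partial i\setminus j}}\ \prod_{k\in\partial i\setminus j}\mu_{k\to i}(\sigma_k^{0:t-1}|\sigma_i^{0:t-1})\prod_{s=1}^tW_i^s .
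\label{eq:dc}
\end{equation}
Here $W_i^s=w(\sigma_i(s)|h_i)$, with $h_i$ taken at time $s-1$, if $i\in A_s$. Otherwise $W_i^s=\delta_{\sigma_i(s),\sigma_i(s-1)}$. For $t=0$ only the first factor is present. The output is the law $b_i(\sigma_i(0))\prod_sW_i^s\prod_{k\in\partial i}\mu_{k\to i}$ of the histories of $i$ and its neighbors. Its marginals at time $t$ are beliefs $b(t)$. Product beliefs give the usual factorized initial condition.

Let $\pi:T\to G$ be the universal covering tree and $\Gamma$ its group of deck transformations. Let $\nu_b$ be the Markov measure on $T$ with marginals $b$. Equation (\ref{eq:dc}) is exact on trees and unrolls in the same way on $G$ and on $T$. Hence $b(t)$ consists of the marginals of the dynamics on $T$ that starts from $\nu_b$ and updates $\pi^{-1}(A_s)$ at step $s$. The single-site conditional laws of $\nu_b$ are all equal to $w$ exactly when (\ref{eq:bp}) holds. In particular $b^*$ is stationary.

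To test stability we switch off a small field. Let $b^\epsilon$ be the BP fixed point near $b^*$ for the fields $\beta\theta+\epsilon$. We run (\ref{eq:dc}) from $b^\epsilon$ with the original fields, and define the \textit{response}
\begin{equation}
\Phi_{ij}(t)=\frac{\partial m_i(t)}{\partial\epsilon_j}\Big|_{\epsilon=0},\qquad \Phi(0)=H^{-1}.
\end{equation}
For the parallel rule, $\Phi(t)$ with $t\ge1$ refers to the state after $2t+1$ steps.

Finally we need a measure of point-to-set correlation. For a directed edge $e=(p,x)$ of $T$, let $T_e$ be the component of $x$ when the edge is cut. Let $Y$ be the spins of $T_e$ at distance $R$ from $x$, and let $Q_\pm$ be their laws under $\nu_{b^*}$ given $\sigma_x=\pm1$. Put
\begin{equation}
\eta_R=\max_e\sum_Y\frac{(Q_+-Q_-)^2}{Q_++Q_-},\qquad\qquad
\text{(D)}:\quad 2(R+1)\eta_R<1\ \text{ for some }R\ge1 .
\end{equation}
Non-reconstruction means $\eta_R\to0$, and (D) holds if the decay is faster than $1/R$. If $\sigma_x$ is given any prior $(a,1-a)$, then
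\begin{equation}
\frac{\mathrm{Var}\,\Ex[\sigma_x|Y]}{\mathrm{Var}\,\sigma_x}=a(1-a)\sum_Y\frac{(Q_+-Q_-)^2}{aQ_++(1-a)Q_-}\le\eta_R .
\label{eq:ratio}
\end{equation}
At the paramagnetic fixed point in zero field, the mutual information satisfies $I(\sigma_x;Y)\le\sum_{y}I(\sigma_x;\sigma_y)$, the sum being over the spins in $Y$~\cite{EKPS}. If $|J_{ij}|=1$ and $\tau=\tanh\beta$, Pinsker's inequality then gives
\begin{equation}
\eta_R\le C\,\tau^{2R}\max_e|Y| .
\label{eq:ekps}
\end{equation}

\section{Symmetric networks -- exact equations}
\label{sec:exact}

{\bf Theorem 1}\quad For either update rule $\Phi(t)$ is a symmetric matrix, and the following hold.

(a) There are a positive semidefinite matrix-valued measure $\rho$ on $[0,1]$, an integer $\kappa'\le\kappa$, real numbers $z_a>1$ and vectors $s_a$ such that
\begin{equation}
\Phi(t)-\Phi(t+1)=\int_{[0,1]}x^t\,d\rho(x)+\sum_{a=1}^{\kappa'}z_a^t\,s_as_a^{\top}.
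\label{eq:spec}
\end{equation}

(b) If $\kappa=0$, then $0\le\Phi(t)\le H^{-1}$ for all $t$. If $\kappa>0$, then $\Phi(t)$ does not tend to zero.

(c) If (D) holds, there are linearly independent vectors $r_1,\dots,r_\kappa$ and real numbers $z_a>1$ such that
\begin{equation}
\Phi(t)=\Phi_0(t)-\sum_{a=1}^{\kappa}z_a^t\,r_ar_a^{\top},\qquad \Phi_0(t)\ge0,\quad \Phi_0(t)\to0 .
\label{eq:index}
\end{equation}

\medskip
Under (D), every negative direction of the Bethe Hessian thus gives one exponentially growing mode, and everything else decays. With or without (D) there is no oscillatory instability, apart from the period two that the double cover allows for parallel updates.

The proof rests on three lemmas. We use a space of spatially summed observables, as in the theory of fluctuation fields~\cite{Spohn}. On a tree the sum of covariances that should define its scalar product can diverge. We show that only a finite-dimensional part diverges, and that this part can be replaced by $H^{-1}$. The resulting product is indefinite, with $\kappa$ negative squares, so that we work in a Pontryagin space~\cite{Bognar}. The facts needed about it are proved below.

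\subsection{Periodic observables}

Expectations and the product $\la f,g\ra=\Ex[fg]$ refer to $\nu=\nu_{b^*}$. A function is \textit{local} if it depends on finitely many spins. For a finite subtree $S$ with $|S|\ge2$, let $\mathcal V_S$ consist of the functions of $\sigma_S$ that are orthogonal to all functions of $\sigma_{S\setminus\ell}$, for every leaf $\ell$ of $S$. Then
\begin{equation}
f\in\mathcal V_S,\quad S'\text{ connected},\quad S\not\subset S'\quad\Longrightarrow\quad \Ex[f|\sigma_{S'}]=0 .
\label{eq:orth}
\end{equation}
To see this, consider the branch of $T$ that starts at a leaf $\ell$ and points away from $S$. If $S'$ met all these branches, it would contain all leaves and hence $S$. So $S'$ avoids the branch of some $\ell$. By the Markov property, conditioning $f$ on the complement of that branch gives $\Ex[f|\sigma_{S\setminus\ell}]=0$.

The spaces $\mathcal V_S$ are therefore orthogonal to one another, to constants and to single spins. By induction on the size of a subtree that carries $f$, every local $f$ has a unique expansion
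\begin{equation}
f=\Ex f+\sum_x\alpha_x(\sigma_x-m_{\pi x})+\sum_Sf_S,\qquad f_S\in\mathcal V_S ,
\end{equation}
which involves only vertices and subtrees of that carrier. The \textit{class} of $f$ consists of
\begin{equation}
\bar\alpha_i=\sum_{\pi x=i}\alpha_x,\qquad \bar f_S=\sum_{\gamma\in\Gamma}\gamma f_{\gamma^{-1}S}\in\mathcal V_S .
\end{equation}
The group $\Gamma$ is torsion-free and acts freely on vertices, so it acts freely on finite non-empty sets of vertices. We write $[S]$ for an orbit.

Let $\cK$ be the real Hilbert space of pairs formed by a vector $\bar\alpha\in\mathbb R^N$ and an equivariant family $(\bar f_S)$, with norm $\|f\|_{\cK}^2=|\bar\alpha|^2+\sum_{[S]}\|\bar f_S\|^2$. Classes of local functions are dense in $\cK$. We use the same letter for a function and its class, and write $\sigma_i$ for the class of a spin above $i$. Define
\begin{equation}
[f,g]=\bar\alpha(f)^{\top}H^{-1}\bar\alpha(g)+\sum_{[S]}\la\bar f_S,\bar g_S\ra .
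\label{eq:form}
\end{equation}

{\bf Lemma 1}\quad Let $f,g,h$ be local.

(a) The derivative in $\epsilon_j$, at $\epsilon=0$, of the mean of $f$ under $\nu_{b^\epsilon}$ is $[f,\sigma_j]$.

(b) If $\Ex[h|\sigma_{T\setminus C}]=0$ for some finite set $C$, then $[h,g]=\sum_{\gamma}\la h,\gamma g\ra$, and the sum has finitely many non-zero terms.

\medskip
{\bf Proof}\quad (a) On a finite subtree, $\nu_{b^\epsilon}$ is an Ising measure whose couplings do not depend on $\epsilon$. The derivative of its logarithm is an affine function of the spins, and so is orthogonal to every $f_S$. The single-spin terms contribute $\sum_x\alpha_x(H^{-1})_{\pi x,j}$.

(b) Let $\mathsf H$ be the matrix defined on $T$ by the same formulas as $H$. We claim that
\begin{equation}
\sum_y\mathsf H_{zy}\,\mathrm{Cov}(\sigma_y,\sigma_x)=\delta_{zx}.
\label{eq:inverse}
\end{equation}
For binary spins the correlation coefficient $c(y,x)$ is the product of the edge coefficients along the path. After normalization, the left side of (\ref{eq:inverse}) is
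\begin{equation*}
c(z,x)+\sum_{y\in\partial z}\frac{c_{zy}^2\,c(z,x)-c_{zy}\,c(y,x)}{1-c_{zy}^2}.
\end{equation*}
A neighbor $y$ farther than $z$ from $x$ contributes zero. If $z\ne x$, the neighbor closer to $x$ contributes $-c(z,x)$. This proves the claim.

Let $\alpha_x$ be the single-spin coefficients of $h$, and put $\xi_y=\la h,\sigma_y\ra=\sum_x\alpha_x\mathrm{Cov}(\sigma_x,\sigma_y)$. By assumption $\xi_y=0$ outside $C$. Equation (\ref{eq:inverse}) gives $\alpha=\mathsf H\xi$. Summing over fibers gives $\bar\alpha=H\bar\xi$, where $\bar\xi_i=\sum_{\pi y=i}\xi_y$. The first term of $[h,g]$ is thus $\bar\xi^\top\bar\alpha(g)$, which is the contribution of the single-spin part of $g$ to $\sum_\gamma\la h,\gamma g\ra$. The second term is $\sum_S\la h_S,\bar g_S\ra$, which is the contribution of the rest of $g$. Finally, $\la h,\gamma g\ra=0$ unless the support of $\gamma g$ meets $C$.\\
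{\bf End of proof}

\subsection{The two update rules}

Let $A\subset V$ be an independent set or a pair of vertices, so that $\pi^{-1}(A)$ has finite components. Let $E_A$ be the conditional expectation given the spins outside $\pi^{-1}(A)$, and let $D_A=1-E_A$. These operators map local functions to local functions. For an independent set, $E_A$ is the update of $A$. Put
\begin{equation}
P=\frac1N\sum_iE_{\{i\}}\quad\text{(sequential)},\qquad P=E_{V_0}E_{V_1}E_{V_0}\quad\text{(parallel)},\qquad D=1-P .
\end{equation}
By Lemma~1(a),
\begin{equation}
\Phi_{ij}(t)=[P^t\sigma_i,\sigma_j].
\label{eq:Phi}
\end{equation}

{\bf Lemma 2}\quad The operators $D_A$ and $P$ extend to bounded operators on $\cK$ that are symmetric for $[\cdot,\cdot]$. For all $f\in\cK$,
\begin{equation}
[Df,f]\ge0,\qquad [Df,Df]\le[Df,f].
\label{eq:pos}
\end{equation}
If $Df=0$, then $D_Af=0$ for every set $A$ that the rule updates.

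\medskip
{\bf Proof}\quad Let $f,g$ be local. Lemma~1(b) applies to $D_Af$. Since $E_A$ is an orthogonal projection commuting with $\Gamma$,
\begin{equation}
[D_Af,g]=\sum_\gamma\la D_Af,\gamma D_Ag\ra=[D_Af,D_Ag]=[f,D_Ag].
\end{equation}

The components of $\pi^{-1}(A)$ are conditionally independent given the other spins. Their resampling operators $E_C$ are therefore commuting orthogonal projections. For a finite non-empty set $\Omega$ of components, put $\Pi_\Omega=\prod_{C\in\Omega}(1-E_C)\prod_{C\notin\Omega}E_C$. These projections are mutually orthogonal, $D_Af=\sum_\Omega\Pi_\Omega f$, and $\Gamma$ permutes the sets $\Omega$ freely. Hence
\begin{equation}
[D_Af,D_Af]=\sum_{[\Omega]}\Big\|\sum_\gamma\Pi_\Omega\gamma f\Big\|^2\ge0 .
\end{equation}

By (\ref{eq:form}), $\bar\alpha(D_Af)$ is $H$ applied to the vector with entries $[D_Af,\sigma_i]=[D_Af,D_A\sigma_i]$. The Cauchy--Schwarz inequality on the range of $D_A$ gives $|\bar\alpha(D_Af)|^2\le C[D_Af,D_Af]$. Since $\|g\|_{\cK}^2-[g,g]$ is a quadratic form in $\bar\alpha(g)$, we get
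\begin{equation}
\|D_Af\|^2_{\cK}\le C'[D_Af,D_Af]=C'[D_Af,f]\le C''\|D_Af\|_{\cK}\|f\|_{\cK}.
\label{eq:coerc}
\end{equation}
So $D_A$ is well defined on classes and bounded, and these relations extend to $\cK$. Write $Q(g)=[g,g]$.

For the sequential rule let $D_i=D_{\{i\}}$. Then
\begin{equation*}
[Df,f]=\frac1N\sum_iQ(D_if),\qquad [Df,f]-[Df,Df]=\frac1{2N^2}\sum_{i,j}Q(D_if-D_jf).
\end{equation*}
Both are non-negative, because $D_if-D_jf$ lies in the range of $D_{\{i,j\}}$.

For the parallel rule let $g=E_{V_1}E_{V_0}f$. Then $[Pf,f]=Q(g)$ and $Pf=E_{V_0}g$, so
\begin{equation*}
[Df,f]=Q(D_{V_0}f)+Q(D_{V_1}E_{V_0}f),\qquad [Df,f]-[Df,Df]=Q(D_{V_0}g).
\end{equation*}
In both cases the last assertion follows from the formula for $[Df,f]$ and (\ref{eq:coerc}).\\
{\bf End of proof}

\subsection{Absence of conserved quantities}

{\bf Lemma 3}\quad If (D) holds, then $D$ is injective on $\cK$.

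\medskip
A vector in the kernel of $D$ would be an extensive conserved quantity, and it could hold the system at a saddle point. The proof uses block resampling, as in~\cite{BKMP,MSW}, together with a count of leaves.

\medskip
{\bf Proof}\quad Let $Df=0$. For $x\in T$, let $E_x$ resample the single spin $x$. If $g$ is local, then $(1-E_x)g$ is fixed by $D_A$ whenever $\pi x\in A$. Lemma~2 therefore gives
\begin{equation}
[f,(1-E_x)g]=0 .
\label{eq:cons}
\end{equation}
Now let $E_\Lambda$ resample a finite set $\Lambda\subset T$, and let $h$ be local. Among the functions on a large finite window, the range of $E_\Lambda$ is the common fixed space of the $E_x$ with $x\in\Lambda$. Taking orthogonal complements shows that $h-E_\Lambda h$ is a sum of terms $(1-E_x)g_x$. Thus $[f,h]=[f,E_\Lambda h]$.

Take $R$ as in (D). Fix a directed edge $e=(p,x)$ and put $O=T\setminus T_e$. Consider subtrees $S$ that contain $p$ and $x$ and have $3\le|S|\le n$. Let $\mathcal L_e(n)$ consist of those with $S\cap T_e=\{x\}$. Let $\mathcal M_e(n)$ consist of those for which $S\cap T_e$ lies within distance $R$ of $x$. Define the local function
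\begin{equation*}
h=\sum_{S\in\mathcal L_e(n)}\bar f_S .
\end{equation*}
By (\ref{eq:orth}), $\Ex[h|\sigma_O]=0$ and $\Ex[h|\sigma_{T_e\cup\{p\}}]=0$. Hence $h=(\sigma_x-\Ex[\sigma_x|\sigma_p])\,\psi(\sigma_O)$ with $\Ex[\psi|\sigma_p]=0$. Let $\Lambda$ be the vertices of $T_e$ at distance less than $R$ from $x$. Then
\begin{equation*}
h'=E_\Lambda h=\big(\Ex[\sigma_x|\sigma_p,Y]-\Ex[\sigma_x|\sigma_p]\big)\,\psi .
\end{equation*}
Applying (\ref{eq:ratio}) conditionally on $\sigma_p$ gives $\|h'\|^2\le\eta_R\|h\|^2$.

The function $h'$ also has zero conditional mean given $\sigma_O$, and given $\sigma_{T_e\cup\{p\}}$. So it has no single-spin part, and no component $S$ inside $O$ or inside $T_e\cup\{p\}$. Its components therefore lie in $\mathcal M_e(n+n_0)$, where $n_0$ is the largest size of a ball of radius $R$ in $T$. We obtain $\|h\|^2=[f,h]=[f,h']=\sum_S\la\bar f_S,h'_S\ra$, and the Cauchy--Schwarz inequality yields
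\begin{equation}
\sum_{S\in\mathcal L_e(n)}\|\bar f_S\|^2\le\eta_R\sum_{S\in\mathcal M_e(n+n_0)}\|\bar f_S\|^2 .
\label{eq:leaf}
\end{equation}

Sum (\ref{eq:leaf}) over one directed edge from each $\Gamma$-orbit. On the left, an orbit $[S]$ is counted $L(S)$ times, where $L(S)$ is its number of leaves. On the right, it is counted once for each directed edge of $S$ beyond which $S$ has depth at most $R$.

There are at most $2(R+1)L(S)$ such edges. To see this, root $S$ at a vertex whose largest distance to the other vertices is minimal. A counted edge that points away from the root is determined by a deepest leaf below it and by the depth, which lies in $\{0,\dots,R\}$. If a counted edge points towards the root, its reverse is counted too, because the side containing the root is at least as deep as the other side.

With $U(n)=\sum_{[S]:\,3\le|S|\le n}L(S)\|\bar f_S\|^2$ we have shown that
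\begin{equation}
U(n)\le2(R+1)\eta_R\,U(n+n_0).
\end{equation}
Since $U(n)\le n\|f\|_{\cK}^2$ and the prefactor is below one, iteration gives $U(n)=0$. So $\bar f_S=0$ whenever $|S|\ge3$.

It follows that $f$ is the class of a sum of terms $\alpha_i\sigma_x$ and $\alpha_{ij}\sigma_x\sigma_y$, one for each vertex and edge of $G$. For $x\in T$ put $\varphi=\alpha_{\pi x}+\sum_{y\in\partial x}\alpha_{\pi x,\pi y}\sigma_y$, and take $g=\sigma_x\varphi$ in (\ref{eq:cons}). By Lemma~1(b),
\begin{equation*}
0=\la g,(1-E_x)g\ra=\Ex\big[\varphi^2\,\mathrm{Var}(\sigma_x|\sigma_{\partial x})\big].
\end{equation*}
Hence $\varphi\equiv0$ for every $x$, and $f=0$.\\
{\bf End of proof}

\subsection{Proof of Theorem 1}

Let $(\cdot,\cdot)$ be the Hilbert product of $\cK$ and let $\mathsf J=H\oplus1$, so that $[f,g]=(f,\mathsf J^{-1}g)$. The largest dimension of a subspace on which $\mathsf J$, or $\mathsf J^{-1}$, is negative definite is $\kappa$. By Lemma~2, $M=\mathsf J^{-1}D$ is bounded, self-adjoint and non-negative. Define the self-adjoint operator
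\begin{equation}
X=M^{1/2}\,\mathsf J\,M^{1/2}.
\end{equation}
The second inequality in (\ref{eq:pos}) says that $X\le1$ on the closure of the range of $M^{1/2}$. On the orthogonal complement $X=0$. The operator $M^{1/2}$ maps the negative spectral subspace of $X$ injectively to a subspace on which $\mathsf J$ is negative definite. That spectral subspace therefore has dimension $\kappa'\le\kappa$.

(a) Since $P=1-\mathsf JM$, we have $M^{1/2}P=(1-X)M^{1/2}$. So (\ref{eq:Phi}) gives
\begin{equation}
\Phi_{ij}(t)-\Phi_{ij}(t+1)=\big((1-X)^tM^{1/2}\sigma_i,\,M^{1/2}\sigma_j\big).
\end{equation}
The spectral theorem yields (\ref{eq:spec}). Symmetry of $\Phi(t)$ follows from (\ref{eq:Phi}) and Lemma~2.

(b) By (a), $\Phi(t)\le\Phi(0)=H^{-1}$, which rules out decay if $\kappa>0$. If $\kappa=0$, then $[\cdot,\cdot]$ is a Hilbert product. By (\ref{eq:pos}), $P$ is self-adjoint for it with $P-P^2\ge0$. Hence $0\le P\le1$ and $\Phi(t)\ge0$.

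(c) By Lemma~3, $M^{1/2}$ is injective and so has dense range. This range contains a $\kappa$-dimensional subspace on which $\mathsf J$ is negative definite. Therefore $\kappa'=\kappa$. Choose orthonormal vectors $\chi_a$ with $X\chi_a=(1-z_a)\chi_a$ and $z_a>1$, and put $\phi_a=(z_a-1)^{-1/2}\,\mathsf JM^{1/2}\chi_a$. Then
\begin{equation}
P\phi_a=z_a\phi_a,\qquad[\phi_a,\phi_b]=-\delta_{ab}.
\end{equation}

Let $\cK_0$ be the $[\cdot,\cdot]$-orthogonal complement of the $\phi_a$. It is invariant under $P$. The form is non-degenerate on $\cK_0$. It is also non-negative there, since the $\phi_a$ span a negative subspace of maximal dimension. Its Gram operator on $\cK_0$ is the identity plus an operator of finite rank. So the form makes $\cK_0$ a Hilbert space.

As in (b), $0\le P\le1$ on $\cK_0$. By Lemma~3, $1$ is not an eigenvalue, so $P^t\to0$ strongly on $\cK_0$. Put $r_a(i)=[\sigma_i,\phi_a]$ and write $\sigma_i=g_i-\sum_ar_a(i)\phi_a$ with $g_i\in\cK_0$. This gives (\ref{eq:index}), with $\Phi_0(t)_{ij}=[P^tg_i,g_j]$.

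Suppose finally that $\sum_a\lambda_ar_a=0$. Then $\phi=\sum_a\lambda_a\phi_a$ has $\bar\alpha(\phi)=0$, and so $[\phi,\phi]\ge0$. But $[\phi,\phi]=-\sum_a\lambda_a^2$. Hence the $r_a$ are linearly independent.\\
{\bf End of proof}

\subsection{Finite perturbations}

Part (b) of the theorem has a non-linear counterpart. It is an adaptation of Shriver's free energy argument~\cite{Shriver}, using Vontobel's counting of graph covers~\cite{Vontobel}.

\medskip
{\bf Lemma 4}\quad For any initial beliefs $b$ and any sequence of independent sets, $F(b(t))\le F(b)$. If $\kappa=0$, there is a constant $C$, independent of $t$ and of the sequence, such that $|b(t)-b^*|\le C|b-b^*|$ for all $b$ near $b^*$. If $\kappa>0$, there are $b$ arbitrarily near $b^*$ for which $b(t)$ stays at a positive distance from $b^*$.

\medskip
{\bf Proof}\quad An $n$-fold cover of $G$ is specified by a permutation on each edge. Give a cover with a spin configuration the weight $\mathcal W=(n!)^{-|E|}e^{-\beta\,\mathrm{energy}}$. Call its empirical vertex and edge frequencies its type. By Stirling's formula, the total weight of type $b'$ is $\exp(-nF(b')+O(\log n))$, uniformly in $b'$.

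Let $p_0$ be $\mathcal W$ conditioned on a type that tends to $b$, and let $p_t$ be its image under the dynamics on the cover. Under $p_0$, the permutations are uniform given the spins and the prescribed pair counts. Exploring the neighborhoods of two random vertices therefore gives, as $n\to\infty$, two independent samples of $(T,\nu_b)$. A spin at time $t$ depends only on a ball of radius $t$ and on independent noise. So the type under $p_t$ tends to $b(t)$ in probability.

Every update preserves $\mathcal W$. The data processing inequality, applied to the dynamics and then to the type, gives
\begin{equation*}
nF(b)+o(n)=\sum p_0\log\frac{p_0}{\mathcal W}\ \ge\ \sum p_t\log\frac{p_t}{\mathcal W}\ \ge\ nF(b(t))-o(n).
\end{equation*}

If $\kappa=0$, then $F-F(b^*)$ is comparable to the squared distance from $b^*$ on a small ball. The continuous map $b\mapsto b(t)$ sends the segment from $b^*$ to $b$ to a curve that starts at $b^*$. On this curve $F-F(b^*)\le C'|b-b^*|^2$. For $b$ close enough to $b^*$ the curve cannot leave the ball, and the bound follows. If $\kappa>0$, choose $b$ with $F(b)<F(b^*)$.\\
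{\bf End of proof}

\section{Symmetric networks -- time factorization}
\label{sec:tf}

We take the time-factorized equations in the cavity-field form used to prove Lemma~3 of~\cite{AM}, with the external field absorbed into $u$:
\begin{equation}
w(\sigma|u^t_{i\to j})=\sum_{\sigma',\,\sigma_{\partial i\setminus j}}
w\Big(\sigma\Big|\theta_i+\sum_{k\in\partial i\setminus j}J_{ik}\sigma_k\Big)
\prod_{k\in\partial i\setminus j}w(\sigma_k|u^{t-1}_{k\to i}+J_{ik}\sigma')\;w(\sigma'|u^{t-2}_{i\to j}).
\label{eq:tf}
\end{equation}
In the variables $q=\tanh\beta u$, ordinary BP is the map
\begin{equation}
\mathcal B_{i\to j}(q)=\tanh\Big(\beta\theta_i+\sum_{k\in\partial i\setminus j}\mathrm{atanh}(q_{k\to i}\tanh\beta J_{ik})\Big).
\end{equation}
At a fixed point, $\partial u_{i\to j}/\partial u_{k\to i}=c_{ik}\sqrt{v_k/v_i}$. The Jacobian of BP is thus diagonally similar to the matrix $B$ defined by $(By)_{i\to j}=\sum_{k\in\partial i\setminus j}c_{ik}y_{k\to i}$~\cite{WF}. We call an iteration \textit{linearly stable} if its Jacobian has spectral radius below one.

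\medskip
{\bf Theorem 2}\quad Equation (\ref{eq:tf}) is equivalent to
\begin{equation}
q^t_{i\to j}=\lambda_{i\to j}\,q^{t-2}_{i\to j}+(1-\lambda_{i\to j})\,\mathcal B_{i\to j}(q^{t-1}),
\label{eq:damp}
\end{equation}
where $\lambda_{i\to j}\in[0,1)$ is a smooth function of $q^{t-1}$. Its fixed points are exactly those of BP. If at a fixed point all $\lambda_{i\to j}$ equal $\lambda$, the iteration is linearly stable if and only if every eigenvalue $\zeta$ of $B$ satisfies
\begin{equation}
(\mathrm{Re}\,\zeta)^2+\Big(\frac{1-\lambda}{1+\lambda}\Big)^2(\mathrm{Im}\,\zeta)^2<1 .
\label{eq:ellipse}
\end{equation}

{\bf Proof}\quad Consider the measure on $\sigma$ and $\sigma_{\partial i\setminus j}$ proportional to
\begin{equation*}
\exp\beta\Big(\theta_i\sigma+\sum_{k\in\partial i\setminus j}(u^{t-1}_{k\to i}+J_{ik}\sigma)\sigma_k\Big).
\end{equation*}
Under it $\sigma$ has mean $\mathcal B_{i\to j}(q^{t-1})$. The kernel $\sigma'\to\sigma$ in (\ref{eq:tf}) samples the neighbors given the center, and then the center given the neighbors. It is a two-state kernel that preserves the marginal of $\sigma$. Its second eigenvalue is $\lambda_{i\to j}=\mathrm{Var}\,\Ex[\sigma|\sigma_{\partial i\setminus j}]/\mathrm{Var}\,\sigma\in[0,1)$. Taking means gives (\ref{eq:damp}), and with it the statement on fixed points.

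At a fixed point the derivative of $\lambda_{i\to j}$ multiplies zero. With $\Lambda=\mathrm{diag}(\lambda_{i\to j})$, the linearization is
\begin{equation}
y^t=\Lambda y^{t-2}+(1-\Lambda)By^{t-1}.
\label{eq:lin}
\end{equation}
For constant $\lambda$ the multipliers solve $z^2-(1-\lambda)\zeta z-\lambda=0$. The larger root has modulus $r\ge\sqrt\lambda$. If $r>0$, then $(1-\lambda)\zeta=z-\lambda/z$ lies on the ellipse with semi-axes $r-\lambda/r$ and $r+\lambda/r$. These ellipses increase with $r$, and $r=1$ gives the boundary of (\ref{eq:ellipse}).\\
{\bf End of proof}

\section{Comparison with Belief Propagation}
\label{sec:compare}

By Theorem~1 and Lemma~4, $H>0$ is the stability criterion for the exact equations. We now compare it with the other two.

\medskip
{\bf Theorem 3}\quad
(a) If $B$ has no real eigenvalue of modulus at least one, then $H>0$ on $G$ and on $\tilde G$. In particular, a linearly stable BP fixed point is stable under the exact equations for both rules.

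(b) If all $J_{ij}\ge0$, then linear stability of BP, linear stability of (\ref{eq:tf}), and $H>0$ are equivalent.

(c) Let $G$ be a uniformly random $(k+1)$-regular graph with $k\ge2$. Let the $J_{ij}=\pm1$ be independent and symmetric, let $\theta=0$, and fix $\tau=\tanh\beta$ with $k\tau^2\ne1$. The following hold for the paramagnetic fixed point, with probability tending to one as $N\to\infty$. BP and (\ref{eq:tf}) are both linearly stable if $k\tau^2<1$, and both have a growing mode if $k\tau^2>1$. The exact equations are stable in both cases, for both rules, and
\begin{equation}
0\le\Phi(t)\le\frac{1-\tau^2}{(1-\tau\sqrt k)^2}+o(1)\qquad\text{for all }t .
\label{eq:sg}
\end{equation}
If $k\tau^2<1$, then also $\Phi(t)\to0$.

\medskip
The static facts used here are largely known. The first sentence of (a) follows from~\cite{WF}, and related results on $H$ and $B$ are in~\cite{MK,SKZ}. What is new is their meaning for the dynamic equations.

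\medskip
{\bf Proof}\quad (a) For $x\in\mathbb R^N$ put $y_{i\to j}=(x_i-c_{ij}x_j)/(1-c_{ij}^2)$. Direct substitution gives
\begin{equation}
x_i=y_{i\to j}+c_{ij}y_{j\to i},\qquad (y-By)_{i\to j}=(\hat Hx)_i .
\label{eq:ihara}
\end{equation}
Replace every $c_{ij}$ by $sc_{ij}$, with $s\in[-1,1]$. If the resulting matrix $\hat H(s)$ were singular, $1/s$ would be an eigenvalue of $B$. Since $\hat H(0)=1$, both $\hat H(1)$ and $\hat H(-1)$ are positive definite.

(b) Now $c_{ij}\ge0$, so $B$ has non-negative entries. Suppose $H>0$. A positive definite matrix with non-positive off-diagonal entries has a non-negative inverse. So $x=\hat H^{-1}\mathbf 1$ is positive, and (\ref{eq:ihara}) gives $y=\mathbf 1+By$.

If some $y_{i\to j}\le0$, choose such an edge with $x_i$ minimal. Then some $y_{k\to i}<0$, which means $x_k<c_{ik}x_i<x_i$. This contradicts minimality. Hence $y>0$ and $By<y$, and BP is linearly stable. The converse is (a).

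The companion matrix of (\ref{eq:lin}) is non-negative. If BP is linearly stable, take $y>0$ with $By<y$. For small $\delta>0$ the companion matrix strictly decreases $(y,(1+\delta)y)$, so its spectral radius is below one. Otherwise take a Perron vector $y$ of $B$. The companion matrix maps $(y,y)$ to a vector at least as large, so its spectral radius is at least one.

(c) We use a result of Mohanty, O'Donnell and Paredes~\cite{MOP}. A uniformly random signing of a random $(k+1)$-regular graph has spectral radius at most $2\sqrt k+o(1)$ with high probability. The largest eigenvalue of the matrix $J$ is also at least $2\sqrt k-o(1)$. This is because $G$ contains tree balls of diverging radius, on which the signs can be gauged away.

Here $c_{ij}=\tau J_{ij}$. By the Ihara--Bass formula, the eigenvalues of $B$ other than $\pm\tau$ are the numbers $\tau\omega$, where $\omega^2-a\omega+k=0$ and $a$ is an eigenvalue of $J$. All of them have modulus at most $\tau\sqrt k+o(1)$, and one of them tends to the real number $\tau\sqrt k$. By gauge symmetry $\lambda_{i\to j}$ is the same on all edges, and it does not depend on $N$. The region (\ref{eq:ellipse}) contains the open unit disk and meets the real axis in $(-1,1)$. This proves the claims for BP and for (\ref{eq:tf}).

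For the exact equations,
\begin{equation}
\hat H(\pm1)=\frac{1+k\tau^2\mp\tau J}{1-\tau^2}\ \ge\ \frac{(1-\tau\sqrt k)^2-o(1)}{1-\tau^2}>0 .
\end{equation}
So $\kappa=0$ for both rules, and Theorem~1(b) and Lemma~4 apply. If $k\tau^2<1$, then (\ref{eq:ekps}) gives $\eta_R\le C(k\tau^2)^R$, and Theorem~1(c) applies.\\
{\bf End of proof}

\medskip
Part (c) concerns one-time marginals. It does not deny spin glass order at low temperature, which is seen in two-time correlations. It shows that the instability of (\ref{eq:tf}) at the transition is produced by the time factorization.

The exact response can even decay at a point where BP is unstable. Subdivide each edge of the complete graph $K_4$ into two edges with couplings $+1$ and $-1$, and take zero field. The eigenvalues of $B$ at the paramagnetic point satisfy $\zeta^2=-\tau^2\omega$. Here $\omega\in\{2,\pm1,(-1\pm i\sqrt7)/2\}$ runs over the non-backtracking spectrum of $K_4$. The only real eigenvalues are $\pm\tau$, so $H>0$ by (a). By (\ref{eq:ekps}), condition (D) holds if $2\tau^4<1$. For $1/2<\tau^2<1/\sqrt2$ we thus have $\Phi(t)\to0$ under both rules, while BP has the unstable eigenvalues $\pm i\sqrt2\,\tau$.

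\section{Conclusion}
\label{sec:concl}

For symmetric couplings, the stability of the exact dynamic cavity equations is governed by the Bethe Hessian. Local minima are stable and saddle points are never attracting. Under (D), the number of growing modes equals the index of the saddle. Time factorization keeps exactly the BP fixed points, but it can also keep instabilities of BP that the exact equations do not have.

Some cases remain open. We have excluded $\det H=0$. Without (D) we have only an upper bound on the number of growing modes. The return to a local minimum is proved for the linear response, while for finite perturbations we prove only that the solution stays close. Continuous-time updates and partially asymmetric couplings are not covered.

The results give a test for approximate closures. At a BP fixed point that satisfies (D), a faithful closure should have exactly $\kappa$ growing modes, all real. Since $\kappa$ is found from one sparse symmetric matrix, the test is cheap and can be applied to matrix product truncations on a given graph.

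\begin{thebibliography}{99}
\bibitem{MM} M. M\'ezard and A. Montanari, \textit{Information, Physics, and Computation} (Oxford University Press, 2009).
\bibitem{YFW} J. S. Yedidia, W. T. Freeman and Y. Weiss, IEEE Trans. Inf. Theory {\bf 51}, 2282 (2005).
\bibitem{Heskes} T. Heskes, in Advances in Neural Information Processing Systems 15 (2003).
\bibitem{WF} Y. Watanabe and K. Fukumizu, \textit{Graph zeta function in the Bethe free energy and loopy belief propagation}, arXiv:1002.3307.
\bibitem{KM} Y. Kanoria and A. Montanari, Ann. Appl. Probab. {\bf 21}, 1694 (2011).
\bibitem{NB} I. Neri and D. Boll\'e, J. Stat. Mech. P08009 (2009), arXiv:0905.3260.
\bibitem{AM} E. Aurell and H. Mahmoudi, \textit{Three lemmas on the dynamic cavity method}, arXiv:1104.0649.
\bibitem{BDF} T. Barthel, C. De Bacco and S. Franz, Phys. Rev. E {\bf 97}, 010104(R) (2018).
\bibitem{CBB} S. Crotti, T. Barthel and A. Braunstein, \textit{Nonequilibrium steady-state dynamics of Markov processes on graphs}, arXiv:2411.19100.
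\bibitem{AM2} E. Aurell and H. Mahmoudi, \textit{Dynamic mean-field and cavity methods for diluted Ising systems}, arXiv:1109.3399.
\bibitem{HR} K. Hu and K. Ramanan, \textit{An H-theorem for a conditional McKean--Vlasov process related to interacting diffusions on regular trees}, arXiv:2412.07710.
\bibitem{HR2} K. Hu and K. Ramanan, \textit{A case study of the long-time behavior of the Gaussian local-field equation}, preprint.
\bibitem{Shriver} C. Shriver, \textit{Free energy, Gibbs measures, and Glauber dynamics for nearest-neighbor interactions on trees}, arXiv:2011.00653.
\bibitem{BKMP} N. Berger, C. Kenyon, E. Mossel and Y. Peres, Probab. Theory Relat. Fields {\bf 131}, 311 (2005).
\bibitem{MSW} F. Martinelli, A. Sinclair and D. Weitz, Commun. Math. Phys. {\bf 250}, 301 (2004).
\bibitem{EKPS} W. Evans, C. Kenyon, Y. Peres and L. J. Schulman, Ann. Appl. Probab. {\bf 10}, 410 (2000).
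\bibitem{Spohn} H. Spohn, \textit{Large Scale Dynamics of Interacting Particles} (Springer, 1991).
\bibitem{Bognar} J. Bogn\'ar, \textit{Indefinite Inner Product Spaces} (Springer, 1974).
\bibitem{Vontobel} P. O. Vontobel, IEEE Trans. Inf. Theory {\bf 59}, 6018 (2013).
\bibitem{MK} J. M. Mooij and H. J. Kappen, J. Stat. Mech. P11012 (2005).
\bibitem{SKZ} A. Saade, F. Krzakala and L. Zdeborov\'a, in Advances in Neural Information Processing Systems 27 (2014).
\bibitem{MOP} S. Mohanty, R. O'Donnell and P. Paredes, \textit{Explicit near-Ramanujan graphs of every degree}, arXiv:1909.06988.
\end{thebibliography}

\end{document}
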